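\documentclass[12pt]{article}
\usepackage{amsmath, amssymb, amsthm, enumerate, fullpage}
\usepackage{tikz-cd}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\A}{\mathbb{A}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\eps}{\epsilon}

\begin{document}

\begin{center}
{\Large \textbf{The (para-)HK/QK correspondence\\[.3em] by orthogonal projection}}\\[1.5em]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent We give a short proof of the theorem of Dyckmanns and Vaughan that the HK/QK
correspondence and its para-version produce (para-)quaternionic K\"ahler manifolds. We identify
the tangent bundle of the target with the orthogonal complement of a quaternionic line in an
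auxiliary bundle, and obtain its Levi-Civita connection by orthogonal projection. No holonomy
criterion is needed, and one argument covers all signatures and all dimensions, including four.
As an application, the integrability of the distinguished (para-)complex structure follows in a
few lines.
\end{abstract}

\section*{Introduction}

The HK/QK correspondence of Haydys \cite{Ha} turns a hyper-K\"ahler manifold with a rotating
Killing vector field into a quaternionic K\"ahler manifold of the same dimension. It was extended
to indefinite metrics and negative scalar curvature in \cite{ACM,ACDM}, described on twistor spaces
in \cite{Hi2}, and recognised as a twist in \cite{MS}. Dyckmanns and Vaughan \cite{DV} carried it
over to para-geometries and used it to deform the temporal and Euclidean $c$-map metrics.

The aim of this paper is to give a simpler proof of their main theorem \cite[Thm.\ 1]{DV}. As in
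\cite{DV}, the sign $\varepsilon=-1$ refers to the quaternionic case and $\varepsilon=+1$ to the
para-quaternionic case. Fix a permutation $(\eps_1,\eps_2,\eps_3)$ of $(-1,\varepsilon,\varepsilon)$
and let $\A$ be the real algebra with basis $1,J_1,J_2,J_3$ and relations
\begin{equation}\label{eq:alg}
J_\alpha^2=\eps_\alpha\;,\qquad J_1J_2=-J_2J_1=J_3\;.
\end{equation}
Thus $\A$ is the algebra of quaternions or of para-quaternions, and $\eps_3=-\eps_1\eps_2$.

\begin{definition}
An \emph{$\varepsilon$-hyper-K\"ahler manifold} is a pseudo-Riemannian manifold $(M,g)$ with
skew endomorphism fields $J_1,J_2,J_3$ obeying \eqref{eq:alg}, for which the forms
$\omega_\alpha:=-\eps_\alpha g(J_\alpha\cdot,\cdot)$ are closed.
\end{definition}

It is standard that this is equivalent to the $J_\alpha$ being parallel for the Levi-Civita
connection $\nabla$, see \cite[Lemma 6.8]{Hi1} and \cite[Sec.\ 3.1]{DJS}.\footnote{Each
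eigendistribution of $J_\alpha$ in $TM\otimes\mathbb C$ is the kernel of a constant linear
combination of the other two forms, and is therefore involutive. The usual K\"ahler identity then
gives $\nabla J_\alpha=0$.}

\begin{definition}\label{def:QK}
An \emph{$\varepsilon$-quaternionic K\"ahler manifold} is a pseudo-Riemannian manifold of dimension
$4n$ and non-zero scalar curvature, with a parallel subbundle $Q$ of skew endomorphisms that is
locally spanned by a triple obeying \eqref{eq:alg}. For $n=1$ one also requires that
\begin{equation}\label{eq:RQK}
R=\nu R_0+W\;,\qquad \nu=\frac{scal}{4n(n+2)}\;,
\end{equation}
where $R_0$ is the curvature tensor of $\varepsilon$-quaternionic projective space, written out in
\eqref{eq:R0} below, and $W$ is a trace-free $Q$-invariant algebraic curvature tensor.
\end{definition}

The existing proofs reach the conclusion indirectly. In \cite{Ha,ACM,ACDM} one builds a
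hyper-K\"ahler cone and descends from it using the theory of the Swann bundle. The shorter proofs
in \cite{MS,DV} show that the fundamental four-form is closed and then invoke Swann's criterion
\cite{S}. This criterion rests on representation theory, needs an extra hypothesis in dimension
eight, and does not apply in dimension four. Both papers handle dimension four by applying the
correspondence to a larger manifold and using a theorem on quaternionic submanifolds. Further
treatments and variants can be found in \cite{Sa,F,CH}.

We write down the Levi-Civita connection instead. The target $M'$ is a hypersurface in a rank-one
principal bundle $\pi:P\to M$. Over $P$ we form the bundle $E=\pi^*TM\oplus\A$, in which the
rotating vector field determines an $\A$-line $L$, and we show that $TM'$ is isometric to $L^\perp$
up to a constant factor:
\[
\begin{tikzcd}[column sep=10mm, row sep=6mm]
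TM' \arrow{r}{\Psi}[swap]{\cong} \arrow{d} & L^\perp \arrow[hook]{r} \arrow{d}
  & E=\pi^*TM\oplus\A \arrow{dl} \\
M' \arrow[hook]{r} & P \arrow{r}[swap]{\pi} & M
\end{tikzcd}
\]
The bundle $E$ has an explicit metric connection which normalises the action of $\A$, and the
covariant exterior derivative of $\Psi$ lies in $L$. As in the Gauss formula for a submanifold, the
projected connection on $L^\perp$ is then the Levi-Civita connection, and it visibly preserves $Q$.
The decomposition \eqref{eq:RQK} follows in all dimensions at once. Cones, Swann's criterion and
the submanifold theorem are not needed. Nor is the splitting of $TM$ along the rotating vector field
used in \cite{DV}, so this field may be null or have zeros.

Several ingredients are due to others. The formula for the derivative of $\theta$ in Lemma
\ref{lem:a} and the structure equation \eqref{eq:F} appear in components in \cite{DV}, and we
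derive them again in quaternionic notation. Adding a copy of $\A$ to $TM$ is the linear analogue of
the conification in \cite{Ha,ACM}, and our connection is a modification of the local twistor
connection of quaternionic geometry \cite{BE}. The closest earlier result is
\cite[Thm.\ 3.1]{CST}, where the Levi-Civita connection of $M'$ is computed for $\varepsilon=-1$
from the Koszul formula by a long calculation. That formula suggested the first component of our
connection \eqref{eq:D}. Our contribution is the passage to $E$, which reduces the verification to
a few lines and makes it a proof of the correspondence.

\section{The $\varepsilon$-HK/QK correspondence}

We begin with the data of \cite{DV}. Let $(M,g,J_1,J_2,J_3)$ be an $\varepsilon$-hyper-K\"ahler
manifold of dimension $4n$. Let $f\in C^\infty(M)$ be such that the vector field $Z$ defined by
$\omega_1(Z,\cdot)=-df$ is Killing and \emph{rotating}:
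\begin{equation}\label{eq:rot}
\Lie_ZJ_1=0\;,\qquad \Lie_ZJ_2=2\eps_1J_3\;.
\end{equation}
Put $\beta:=g(Z,\cdot)$ and $f_1:=f-\frac12g(Z,Z)$. We assume that $f$ and $f_1$ have no zeros and
that $\sigma:=\operatorname{sign}f$ is constant.

Let $\pi:P\to M$ be a rank-one principal bundle with a connection $\eta$ of curvature
$d\eta=\omega_1-\frac12d\beta$. Here and below, pull-backs to $P$ are not indicated. Write $X_P$ for
the fundamental vector field with $\eta(X_P)=1$, and $\tilde Y$ for the horizontal lift of $Y$. On
$P$ define
\begin{gather*}
Z_1^P:=\tilde Z+f_1X_P\;,\qquad g_P:=\frac2{f_1}\eta^2+g\;,\\
\theta_0^P:=\tfrac12df\;,\quad \theta_1^P:=\eta+\tfrac12\beta\;,\quad
\theta_2^P:=-\tfrac{\eps_2}2\,\omega_3(Z,\cdot)\;,\quad
\theta_3^P:=\tfrac{\eps_2}2\,\omega_2(Z,\cdot)\;,
\end{gather*}
and
\begin{equation}\label{eq:gtilde}
\tilde g:=\frac1{2|f|}\left(g_P-\frac2f\Big((\theta_1^P)^2-\eps_1(\theta_0^P)^2
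-\eps_2(\theta_3^P)^2-\eps_3(\theta_2^P)^2\Big)\right).
\end{equation}

Let $M'\subset P$ be any hypersurface transversal to $Z_1^P$. Denote by $X$ and $Y'$ the
projections of $X_P$ and $\tilde Y$ to $TM'$ along $Z_1^P$. Since $\eta(Z_1^P)=f_1\neq0$, the map
$Y\mapsto Y'$ is an isomorphism $\pi^*TM|_{M'}\to TM'$. We set\footnote{In \cite[Prop.\ 2]{DV} the
$J'_\alpha$ are described separately on $\operatorname{span}\{Z,J_1Z,J_2Z,J_3Z\}$ and on its
orthogonal complement. On both summands they are the $J_\alpha$ transported by $Y\mapsto Y'$.}
\begin{equation}\label{eq:data}
g':=\tilde g|_{M'}\;,\qquad J'_\alpha Y':=(J_\alpha Y)'\;,\qquad
Q:=\operatorname{span}\{J_1',J_2',J_3'\}\;.
\end{equation}
Our goal is to show that $(M',g',Q)$ is $\varepsilon$-quaternionic K\"ahler.

It is convenient to work with $\A$-valued forms. The algebra $\A$ acts on $TM$ through the
$J_\alpha$ and on $TM'$ through the $J'_\alpha$. It has the conjugation $\bar J_\alpha=-J_\alpha$
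and the non-degenerate scalar product $\langle p,q\rangle:=\operatorname{Re}(p\bar q)$. Put
\[
\omega:=\sum_\alpha\omega_\alpha J_\alpha\;,\qquad h:=g-\omega\;.
\]
The \emph{Hermitian form} $h$ of $g$ is characterised by the first of the following identities,
which implies the other two:
\begin{equation}\label{eq:h}
\langle h(Y_1,Y_2),q\rangle=g(Y_1,qY_2)\;,\quad h(qY_1,Y_2)=q\,h(Y_1,Y_2)\;,\quad
h(Y_2,Y_1)=\overline{h(Y_1,Y_2)}\;.
\end{equation}
The same construction applies to any bundle metric for which the $J_\alpha$ are skew. For
one-forms we use the convention $(\phi\wedge\psi)(U,V)=\phi(U)\psi(V)-\phi(V)\psi(U)$.

Let $e:=\pi_*$, regarded as a one-form on $P$ with values in $\pi^*TM$. Let $u:=\eps_1J_1\in\A$, so
that $u^2=\eps_1$ and $\bar u=-u$. We combine the four forms $\theta_0^P,\dots,\theta_3^P$ into
\begin{equation}\label{eq:theta}
\theta:=\eta+\tfrac12h(e,Z)=\theta_1^P+\tfrac12\iota_Z\omega
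=\theta_1^P-\theta_0^PJ_1+\eps_2\theta_3^PJ_2-\eps_2\theta_2^PJ_3\;.
\end{equation}
The sum of squares in \eqref{eq:gtilde} is then $\langle\theta,\theta\rangle$. Finally, put
\[
a:=\frac1f\,\theta u\;,\qquad a_0:=\operatorname{Re}a\;,\qquad A:=\operatorname{Im}a\;.
\]

\begin{lemma}\label{lem:a}
The endomorphism field $B:=\nabla Z+u$ of $TM$ is skew and $\A$-linear. Moreover,
\begin{equation}\label{eq:da}
a_0=-\frac{df}{2f}\;,\qquad da=2a_0\wedge A+\frac{\eps_1}f\,\omega\;.
\end{equation}
\end{lemma}

\begin{proof}
Since $Z$ is Killing, $B$ is skew. As the $J_\alpha$ are parallel,
$\Lie_ZJ_\alpha=[J_\alpha,\nabla Z]$. Condition \eqref{eq:rot} says that
$\Lie_ZJ_\alpha=[u,J_\alpha]$ for $\alpha=1,2$. Hence $B$ commutes with $J_1$ and $J_2$, and so with
$\A$.

From \eqref{eq:rot} we also get $\Lie_Z\omega_1=0$, $\Lie_Z\omega_2=-2\omega_3$ and
$\Lie_Z\omega_3=-2\eps_1\omega_2$, that is,
\begin{equation}\label{eq:Lomega}
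\Lie_Z\omega=\omega u-u\omega\;.
\end{equation}
Since $d\theta_1^P=\omega_1=\frac12(\omega u+u\omega)$, Cartan's formula gives
$d\theta=\omega_1+\frac12\Lie_Z\omega=\omega u$. Thus $d(fa)=\eps_1\omega$. By \eqref{eq:theta} we
have $fa_0=-\theta_0^P=-\frac12df$, and \eqref{eq:da} follows.
\end{proof}

We now introduce the bundle $E:=\pi^*TM\oplus\A$ over $P$, with $\A$ acting from the left on both
summands. We give it the metric $G:=\frac1fg\oplus2\eps_1\langle\cdot,\cdot\rangle$, whose Hermitian
form is
\[
H\big((Y_1,p_1),(Y_2,p_2)\big)=\frac1f\,h(Y_1,Y_2)+2\eps_1\,p_1\bar p_2\;.
\]
Define a section $s$ of $E$, its span $L$, and two $E$-valued one-forms by
\[
s:=(Z,u)\;,\qquad L:=\A s\;,\qquad \Phi:=(e,a)\;,\qquad \Psi:=\Phi-\frac\eta{f_1}\,s\;.
\]

\begin{proposition}\label{prop:alg}
We have $E=L\oplus L^\perp$, $\Psi(Z_1^P)=0$ and $G(\Psi,\Psi)=2\sigma\tilde g$. The form $\Psi$
restricts to an $\A$-linear isomorphism $TM'\to L^\perp|_{M'}$. In particular, $g'$ is
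non-degenerate and the $J'_\alpha$ are skew. If $h'=g'-\omega'$ is the Hermitian form of $g'$, then
on $M'$
\begin{equation}\label{eq:F}
dA+A\wedge A=2\eps_1\sigma\,\omega'\;.
\end{equation}
\end{proposition}

\begin{proof}
Using $u\bar u=-\eps_1$ we find
\[
H(s,s)=\frac{g(Z,Z)}f-2=-\frac{2f_1}f\;,\qquad
H(\Phi,s)=\frac{h(e,Z)-2\theta}f=-\frac{2\eta}f\;.
\]
As $H(s,s)$ is real and non-zero, $L$ is non-degenerate of real rank four. Also $H(\Psi,s)=0$, so
$\Psi$ takes values in $L^\perp$. From $\theta(Z_1^P)=f_1+\frac12g(Z,Z)=f$ we get $\Phi(Z_1^P)=s$,
and so $\Psi(Z_1^P)=0$. Therefore
\[
\Psi(Y')=\Psi(\tilde Y)=\Big(Y,\ \frac1{2f}\,h(Y,Z)\,u\Big)\;.
\]
This is injective and $\A$-linear in $Y$, and it is onto $L^\perp$ since both bundles have rank
$4n$. Next, the above values of $H(s,s)$ and $H(\Phi,s)$ give
\[
H(\Psi,\Psi)=\frac1f\,h+2\eps_1\,a\otimes\bar a+\frac2{ff_1}\,\eta\otimes\eta\;.
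\]
Since $\langle a,a\rangle=-\eps_1\langle\theta,\theta\rangle/f^2$, the real part of this is
$2\sigma\tilde g$. Hence $H(\Psi,\Psi)=2\sigma h'$ on $M'$, and the imaginary part reads
\[
2\sigma\omega'=\frac1f\,\omega-\eps_1\,a\wedge\bar a
=\eps_1\Big(\frac{\eps_1}f\,\omega+2a_0\wedge A+A\wedge A\Big)\;.
\]
By \eqref{eq:da} and $da_0=0$, this is \eqref{eq:F}.
\end{proof}

Now define a connection $D$ on $E$ by
\begin{equation}\label{eq:D}
D(Y,p):=\Big(\nabla Y+aY+p\,e-\frac\eta{f_1}BY\;,\ \ dp+Ap+pA-\frac{\eps_1}{2f}\,h(Y,e)\Big)\;.
\end{equation}
The terms $aY$ and $p\,e$ are chosen so that their contributions to $d^D\Phi$ cancel. The term
$h(Y,e)$ is then forced by compatibility with $G$, and the term $BY$ accounts for the difference
between $\Phi$ and $\Psi$.

\begin{proposition}\label{prop:D}
The connection $D$ has the following properties.
\begin{enumerate}[\upshape(i)]
\item $D(qx)=q\,Dx+[A,q]\,x$ for all $q\in\A$ and $x\in\Gamma(E)$.
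\item $DG=0$.
\item The two-form $d^D\Psi$ takes values in $L$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Every term in \eqref{eq:D} is $\A$-linear in $(Y,p)$, apart from the left multiplication of
both components by $A$.

(ii) Let $x=(Y,p)$. The endomorphism $B$ is skew, and so are left and right multiplication by $A$.
Hence
\[
G(Dx,x)=\frac1f\Big(g(\nabla Y,Y)+a_0\,g(Y,Y)+g(p\,e,Y)-\langle h(Y,e),p\rangle\Big)
+2\eps_1\langle dp,p\rangle\;.
\]
The two terms containing $e$ cancel by \eqref{eq:h}. Since $a_0/f=\frac12d(1/f)$, what remains is
$\frac12\,d\big(G(x,x)\big)$.

(iii) As $\nabla$ is torsion-free, $d^\nabla e=0$. Using this and \eqref{eq:da}, we obtain
\begin{align}
d^D\Phi&=\Big(a\wedge e-a\wedge e-\frac\eta{f_1}\wedge Be\;,\ \
da+A\wedge a-a\wedge A-\frac{\eps_1}f\,\omega\Big)\notag\\
&=-\frac\eta{f_1}\wedge(Be,0)\;,\label{eq:dPhi}
\end{align}
because $A\wedge a-a\wedge A=-2a_0\wedge A$.

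It remains to differentiate $s$. Conjugating $fa=(\eta+\frac12h(e,Z))u$ and multiplying by $u$ from
the left gives $-\frac{\eps_1}{2f}h(Z,e)=u\bar a+\frac{\eps_1}f\eta$. We also have
$\nabla Z=Be-ue$ and $Au+uA+u\bar a=au$. Therefore
\begin{equation}\label{eq:Ds}
Ds=as+(Be,0)+\eta\,\Big(-\frac1{f_1}BZ,\ \frac{\eps_1}f\Big)\;.
\end{equation}
Combining \eqref{eq:dPhi}, \eqref{eq:Ds} and $\eta\wedge\eta=0$, we arrive at
\[
d^D\Psi=d^D\Phi+\frac\eta{f_1}\wedge Ds-d\Big(\frac\eta{f_1}\Big)s
=\Big(\frac\eta{f_1}\wedge a-d\Big(\frac\eta{f_1}\Big)\Big)s\;.\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:main}
For any data $(M,f,P,\eta,M')$ as above, $(M',g',Q)$ is an $\varepsilon$-quaternionic K\"ahler
manifold with reduced scalar curvature $\nu=-4\eps_1\sigma$, and $X$ is a Killing vector field of
$g'$.
\end{theorem}

\begin{proof}
\emph{The bundle $Q$ is parallel.} Let $pr:E\to L^\perp$ be the orthogonal projection, which is
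$\A$-linear. Using Proposition \ref{prop:alg}, define a connection $\nabla'$ on $M'$ by
\[
\Psi(\nabla'_UV):=pr\,D_U\big(\Psi(V)\big)\;.
\]
It is metric by Proposition \ref{prop:D}(ii). Its torsion is $\Psi^{-1}pr\,d^D\Psi$, which vanishes
by (iii). So $\nabla'$ is the Levi-Civita connection of $g'$. By (i),
\begin{equation}\label{eq:NJ}
\nabla'J'_\alpha=[A,J'_\alpha]\;,
\end{equation}
and thus $Q$ is parallel.

\medskip\noindent
\emph{The curvature.} Put $\nu:=-4\eps_1\sigma$ and let $R$ be the curvature of $\nabla'$. By
\eqref{eq:NJ} the connection $\nabla'-A$ is $\A$-linear. Its curvature is $R-(dA+A\wedge A)$, which
equals $R+\frac\nu2\omega'$ by \eqref{eq:F}. In our notation the model curvature tensor
(see \cite{AC}) is
\begin{equation}\label{eq:R0}
R_0(U,V)Y=\tfrac14\big(h'(Y,V)U-h'(Y,U)V\big)-\tfrac12\,\omega'(U,V)Y\;.
\end{equation}
It is an algebraic curvature tensor with Ricci tensor $(n+2)g'$, and its first term is $\A$-linear
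in $Y$. Hence $W:=R-\nu R_0$ is an algebraic curvature tensor whose values $W(U,V)$ commute with
$\A$. By the pair symmetry, $W$ is $Q$-invariant.

The following classical argument shows that the Ricci tensor
$r(V,Y):=\operatorname{tr}W(\cdot,V)Y$ of $W$ vanishes. Each $J'_\alpha$ is a multiple of a
commutator in $\A$, so $\operatorname{tr}(J'_\alpha W(V,Y))=0$. Apply $J'_\alpha$ to the Bianchi
identity $W(U,V)Y+W(V,Y)U+W(Y,U)V=0$ and take the trace over $U$. This gives
$r(V,J'_\alpha Y)=r(Y,J'_\alpha V)=r(J'_\alpha V,Y)$. Consequently
\[
r(V,J_3'Y)=r(V,J_1'J_2'Y)=r(J_2'J_1'V,Y)=-r(V,J_3'Y)\;,
\]
and so $r=0$. Thus $scal=4n(n+2)\nu\neq0$, and \eqref{eq:RQK} holds for every $n\geq1$.

\medskip\noindent
\emph{The Killing vector field.} The tensor $\tilde g$ is invariant under $X_P$. It is also
invariant under $Z_1^P$. Indeed, $Z$ preserves $g$, $f$, $f_1$ and $\beta$, and
\[
\Lie_{Z_1^P}\eta=\iota_Z\big(\omega_1-\tfrac12d\beta\big)+df_1=-\tfrac12\Lie_Z\beta=0\;.
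\]
By \eqref{eq:theta} and \eqref{eq:Lomega} it follows that $\Lie_{Z_1^P}\theta=\theta u-u\theta$, so
$\langle\theta,\theta\rangle$ is preserved as well. By Proposition \ref{prop:alg}, $Z_1^P$ lies in
the kernel of $\tilde g$. Hence $X_P-\varphi Z_1^P$ preserves $\tilde g$ for every function
$\varphi$. Locally we can choose $\varphi$ so that this vector field restricts to $X$ on $M'$, and
then $\Lie_Xg'=0$.
\end{proof}

\begin{remark}
In \cite{DV} the vector field $Z$ is assumed to be timelike or spacelike. We have not used this
assumption. The value of $\nu$ agrees with \cite[Rem.\ 1]{DV}.
\end{remark}

\begin{remark}
For $M=\mathbb H^n$ and $f=\frac12(1+|x|^2)$ we have $Z=J_1x$, $B=0$ and $d\eta=0$. If $M'$ is a
horizontal section, then
\[
g'=\frac{g}{1+|x|^2}-\frac{|h(\cdot,x)|^2}{(1+|x|^2)^2}
\]
is the Fubini--Study metric with $\nu=4$. The proof above thus extends the familiar description of
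the tangent spaces of $\mathbb HP^n$ as orthogonal complements of quaternionic lines.
\end{remark}

\section{Integrability of the distinguished $\eps_1$-complex structure}

Formula \eqref{eq:NJ} also gives the second theorem of \cite{DV} directly, without the quaternionic
moment map used there.

\begin{theorem}
The almost complex ($\eps_1=-1$) or almost para-complex ($\eps_1=+1$) structure $J_1'$ on $M'$ is
integrable.
\end{theorem}

\begin{proof}
Write $J=J_1'$. For $U\in TM'$ let $p(U)\in\A$ be the second component of $\Psi(U)$. Then $a(U)$ and
$p(U)$ differ by a real multiple of $J_1$, so \eqref{eq:NJ} becomes $\nabla'_UJ=[p(U),J]$. Since
$\Psi$ is $\A$-linear, $p(JU)=J_1\,p(U)$, and hence $\nabla'_{JU}J=J\,\nabla'_UJ$. The Nijenhuis
tensor
\[
N(U,V)=\big(\nabla'_{JU}J-J\,\nabla'_UJ\big)V-\big(\nabla'_{JV}J-J\,\nabla'_VJ\big)U
\]
therefore vanishes. The claim follows from the Newlander--Nirenberg theorem if $\eps_1=-1$, and from
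the Frobenius theorem if $\eps_1=+1$.
\end{proof}

\end{document}
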